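\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}

\title[Limits of Jacobi polynomials]{Limits of $BC$-type Jacobi polynomials:
the exact range of parameters and the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okounkov and Olshanski proved that the normalized $BC_n$ Jacobi polynomials
converge as $n\to\infty$ precisely along Vershik--Kerov sequences of
partitions, provided that $a_n\ge b_n\ge-\frac12$. For arbitrary
$\theta>0$ and $a_n,b_n>-1$ with $a_n/n\to\bar a$, $b_n/n\to\bar b$, we show
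that this equivalence holds if and only if $\bar b\le\bar a+2\theta$. In this
whole range we also approximate the polynomials by an explicit product, in a
complex neighborhood of the torus, with the optimal error $O(1/n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the normalized Jacobi polynomials of type $BC_n$ in the
regime where $n$ and the indexing partition grow, while only finitely many
variables differ from $1$. For special values of the parameters
$\theta,a,b$, these polynomials are spherical functions of compact symmetric
spaces, and their limits are spherical functions of infinite rank.

Problems of this kind go back to the work of Vershik and Kerov \cite{VK} on
the characters of $U(n)$. Okounkov and Olshanski treated the Jack polynomials
in \cite{OO1} and the $BC_n$ polynomials in \cite{OO2}. The main theorem of
\cite{OO2} assumes $a\ge b\ge-\frac12$. This makes the polynomials positive
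definite on the torus, and both directions of the proof depend on that fact.
Later work, such as \cite{C2}, inherits the assumption. The theorem gives no
rate of convergence.

We find the exact range of parameters in which the theorem is true, and we
prove it there with a sharp error bound. The bound strengthens the theorem in
its original range as well.

Several related results are known. For the unitary groups, approximations with
error $O(1/n)$ appear in Borodin--Olshanski \cite{BO} and Gorin--Panova
\cite{GP}. For Jacobi polynomials with $\theta=1$, there are determinantal and
integral formulas in \cite{GP} and in Olshanski \cite{Ol}. Cuenca \cite{C1}
derived the Jack limits from an integral formula, and Brennecken and R\"osler
\cite{BR} solved the corresponding problem for Bessel functions. To our
knowledge, neither the threshold nor the error bound for general $\theta$ has
appeared before.

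\subsection*{1A. $BC_n$ orthogonal polynomials}

The parameter $\theta>0$ is fixed throughout. We replace the torus coordinates
$z_i$ by $y_i=(2-z_i-z_i^{-1})/4$. The torus becomes the cube $[0,1]^n$, and
its unit element becomes the origin. For $a,b>-1$ and $\ell(\la)\le n$, the
Jacobi polynomials are symmetric polynomials with leading monomials $y^\la$,
orthogonal on the cube with weight
\[
\prod_{i<j}|y_i-y_j|^{2\theta}\prod_i y_i^a(1-y_i)^b .
\]
Normalize them to equal $1$ at the origin and put $y_{k+1}=\dots=y_n=0$. We
denote the result by $\Phi^{n,a,b}_\la(y_1,\dots,y_k)$. The positivity
mentioned above is the following fact, due to Macdonald.

\begin{proposition}[{\cite[Proposition 1.1]{OO2}}]
If $a\ge b\ge-\frac12$, then $\Phi^{n,a,b}_\la(y_1,\dots,y_n)$ has nonnegative
coefficients as a Laurent polynomial in $z_1,\dots,z_n$.
\end{proposition}

\subsection*{1B. Statement of the main result}

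Let $a_n,b_n>-1$ be sequences with finite limits
\[
\bar a=\lim a_n/n,\qquad \bar b=\lim b_n/n. \tag{1.1}
\]
Given partitions $\la(n)$ with $\ell(\la(n))\le n$, consider the polynomials
\[
\Phi^{n,a_n,b_n}_{\la(n)}(y_1,\dots,y_k). \tag{1.2}
\]
The next two definitions are those of \cite{OO2}, in our coordinates.

\begin{definition}
The sequence $\{\la(n)\}$ is \emph{regular} if (1.2) converges uniformly on
$[0,1]^k$ for each $k$. It is \emph{infinitesimally regular} if (1.2)
converges coefficientwise for each $k$. It is \emph{minimally regular} if, for
$k=1$, (1.2) has a continuous pointwise limit on $[0,1]$.
\end{definition}

\begin{definition}
The sequence is a \emph{Vershik--Kerov (VK) sequence} if $\la(n)_i/n$,
$\la(n)'_i/n$ and $|\la(n)|/n$ have finite limits $\alpha_i$, $\beta_i$ and
$\delta$. We then put $\gamma=\delta-\sum(\alpha_i+\beta_i)\ge0$.
\end{definition}

To these parameters we attach the function
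\[
\phi(y)=e^{-\theta\gamma\om'(0)y}\prod_{i=1}^\infty
\frac{1+\om(-\theta\beta_i)y}{(1+\om(\alpha_i)y)^\theta},\qquad
\om(s)=\frac{s(s+2\theta+\bar a+\bar b)}{\theta(\theta+\bar a)}. \tag{1.3}
\]

\begin{theorem}
Let $\theta>0$, and let $a_n,b_n>-1$ satisfy \textup{(1.1)}.

\textup{(i)} For all $\bar a,\bar b$, a sequence is infinitesimally regular if
and only if it is VK. Every minimally regular sequence is VK.

\textup{(ii)} If $\bar b\le\bar a+2\theta$, then for every VK sequence and
every $k$ the polynomials \textup{(1.2)} converge to
$\phi(y_1)\cdots\phi(y_k)$, uniformly in a complex neighborhood of $[0,1]^k$.

\textup{(iii)} If $\bar b>\bar a+2\theta$, then there is a VK sequence of
one-row partitions for which the values $\Phi^{n,a_n,b_n}_{\la(n)}(1)$ are
unbounded.

Thus the three regularity properties and the VK property are all equivalent if
and only if $\bar b\le\bar a+2\theta$.
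\end{theorem}

In particular, the equivalence holds for all fixed $a,b>-1$. Formula (1.3) is
\cite[(1.11)]{OO2} with $x=1-2y$, apart from one correction. The exponent
$\gamma(x-1)$ printed there lacks the factor
$(2\theta+\bar a+\bar b)/(2\theta+2\bar a)$, which equals $1$ when
$\bar a=\bar b$. In case (iii) we do not determine which VK sequences remain
regular.

\subsection*{1C. Other results}

Put
\[
N=n\theta,\quad A=(n-1)\theta+a+1,\quad \ka=\frac{N+A+b+1}2,\quad
\om_n(x)=\frac{x(x+2\ka)}{NA}, \tag{1.4}
\]
and
\[
\phi_\la(y)=\prod_{j=1}^{\la_1}\frac{1+v_jy}{1+u_jy},\qquad
u_j=\om_n(j-1),\quad v_j=\om_n(j-1-\theta\la'_j). \tag{1.5}
\]
For $\theta=1$ this is the characteristic function of $\la$ from \cite{Ol},
evaluated at $t^2=\ka^2-NA/y$. We deduce Theorem 1.4(ii) from the following
estimate, in which $a$ may be arbitrarily large.

\begin{theorem}
Given $\theta$, $k$ and $M$, there are positive constants $\eta,r,C,n_0$ with
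the following property. If
\[
n\ge n_0,\quad a,b>-1,\quad b\le a+(2\theta+\eta)n,\quad
\ell(\la)\le n,\quad |\la|\le Mn,
\]
then, for all complex $y_1,\dots,y_k$ within distance $r$ of $[0,1]$,
\[
\Bigl|\Phi^{n,a,b}_\la(y_1,\dots,y_k)-\prod_{i=1}^k\phi_\la(y_i)\Bigr|
\le\frac Cn. \tag{1.6}
\]
\end{theorem}

No product of functions of one variable gives a better order in general; see
Remark 3.7.

In Section 2 we derive differential relations between Jacobi polynomials whose
diagrams differ by a column. In Section 3 these relations turn a bound
$e^{\e n}$ into (1.6). We obtain such a bound by comparison with a positive
definite Jacobi polynomial in only $O(\sqrt n)$ variables. The first parameter
of that polynomial is about $a+2\theta n$, which explains the threshold.
Section 4 proves necessity by an energy inequality, and Section 5 constructs
the divergent sequences.

\section{Binomial formula and contiguity relations}

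\subsection*{2A. Binomial formula}

For a box $\square=(i,j)$ put $c(\square)=j-1-\theta(i-1)$. Let
$[u]_\mu=\prod_{\square\in\mu}(u+c(\square))$ and
\begin{align*}
H(\mu)&=\prod_{(i,j)\in\mu}(\mu_i-j+\theta(\mu'_j-i)+1),\\
H'(\mu)&=\prod_{(i,j)\in\mu}(\mu_i-j+\theta(\mu'_j-i)+\theta).
\end{align*}
Let $P_\mu$ and $Q_\mu=(H'(\mu)/H(\mu))P_\mu$ be the Jack polynomials. We use
the standard identities \cite[VI.10]{Ma}
\begin{gather*}
\sum_\mu Q_\mu(X)P_\mu(y)=\prod_{i,j}(1-X_iy_j)^{-\theta}, \tag{2.1}\\
P_\mu(1^d)=\frac{[d\theta]_\mu}{H'(\mu)},\qquad
\sum_{|\mu|=m}\frac{Q_\mu(X)}{H'(\mu)}=\frac{(\sum X_i)^m}{m!}. \tag{2.2}
\end{gather*}

The following facts are taken from \cite[Propositions 2.1--2.3, formula (2.2)
and Remark 2.5]{OO2}. Okounkov's interpolation polynomial is
\[
I_\mu(\la;\theta;h)=\sum_T\psi_T(\theta)\prod_{\square\in\mu}
\bigl[(\la_{T(\square)}+h-\theta T(\square))^2
-(c(\square)+h-\theta T(\square))^2\bigr]. \tag{2.3}
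\]
Here $T$ runs over the tableaux of shape $\mu$ with entries in
$\{1,\dots,n\}$ that decrease weakly along rows and strictly down columns. The
numbers $\psi_T(\theta)>0$ are the weights in the tableau formula for $P_\mu$.

The polynomial $I_\mu$ is symmetric of degree $|\mu|$ in the squares
$(\la_i+h-\theta i)^2$. It is unchanged when a zero is appended to $\la$, and
it vanishes at partitions $\la\not\supseteq\mu$. For indeterminate $h$, every
symmetric polynomial of degree at most $|\mu|$ in these squares with the same
vanishing property is a multiple of $I_\mu$. Moreover,
\[
I_\mu(\mu;\theta;h)=H(\mu)\prod_{(i,j)\in\mu}
(2h-1+\mu_i+j-\theta(\mu'_j+i)). \tag{2.4}
\]

From now on $h=\ka+(\theta-1)/2$ and $y=(y_1,\dots,y_k)$. Set
\[
Q^*_\mu(\la)=\frac{H'(\mu)}{H(\mu)}I_\mu(\la;\theta;h),\qquad
F_\la(N,A,\ka)=\sum_{\ell(\mu)\le k}
\frac{Q^*_\mu(\la)}{[N]_\mu[A]_\mu}P_\mu(-y). \tag{2.5}
\]
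This makes sense for all $\ka$ and all $N,A>(k-1)\theta$. The binomial formula
states that, for the values (1.4),
\[
\Phi^{n,a,b}_\la=F_\la(N,A,\ka). \tag{2.6}
\]
In that case $h=n\theta+(a+b+1)/2$.

\begin{lemma}
Let $\ell(\la)\le n$, $h\ge\max(0,n\theta-\frac12)$ and $\ell(\mu)\le k$. Then
\[
0\le Q^*_\mu(\la)\le Q_\mu(X_1,\dots,X_n),\qquad
X_i=(\la_i+k\theta)(\la_i+2h).
\]
For $k=1$ the same is true with $X_i=\la_i(\la_i+2h-2\theta i)$.
\end{lemma}

\begin{proof}
The factors in (2.3) have the form $(\la_T-c)(\la_T+c+2h-2\theta T)$. Consider
a nonzero term. The numbers $\la_{T(1,j)}$ increase weakly with $j$ and differ
from $j-1$, so $\la_{T(1,j)}\ge j$ by induction. Hence $\la_{T(i,j)}\ge j$.
Since also $T(i,j)\le n-i+1$, both parentheses are nonnegative. Their product
is
\[
\la_T^2-c^2+(\la_T-c)(2h-2\theta T)\le(\la_T+k\theta)(\la_T+2h).
\]
If $k=1$, then $c$ is a nonnegative integer, so $c(c+2h-2\theta T)\ge0$. The
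product is then at most $\la_T(\la_T+2h-2\theta T)$.
\end{proof}

\subsection*{2B. Contiguity relations}

For $\ell(\nu)\le k$ and $J\subseteq\{1,\dots,k\}$, let $\nu+J$ be obtained by
adding a box to each row $i\in J$. That box has content
$x_i(\nu)=\nu_i-\theta(i-1)$. The Pieri rule \cite[VI, (6.24)]{Ma} reads
\[
e_lP_\nu=\sum_{|J|=l}\psi'_{\nu+J/\nu}P_{\nu+J},\qquad
\psi'_{\mu/\nu}(\theta)=\psi_{\mu'/\nu'}(1/\theta),
\]
where terms for which $\nu+J$ is not a partition are omitted. Given
polynomials $f(x)$ and $g(x)$, define an operator on symmetric polynomials in
$y$ by
\[
L[f,g]P_\nu=\sum_J\psi'_{\nu+J/\nu}
\prod_{i\notin J}f(x_i(\nu))\prod_{i\in J}g(x_i(\nu))\,P_{\nu+J}.
\]

\begin{proposition}
The polynomial
\[
\Theta^\ka(w_1,\dots,w_m)=
L[1,w_1^2-(\ka+x)^2]\cdots L[1,w_m^2-(\ka+m-1+x)^2]\,1
\]
is symmetric in $w_1,\dots,w_m$. If $m\ge\la_1$ and
$w_j=\ka+j-1-\theta\la'_j$, then it equals
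$\sum_\mu Q^*_\mu(\la)P_\mu(-y)$.
\end{proposition}

\begin{proof}
Put $\hat h=(1-\ka)/\theta$ and write $w_j=\ka+j-1-\theta\zeta_j$. Expanding
the product gives a sum over chains of vertical strips, that is, over tableaux
of the transposed shape. Comparison with (2.3) yields
\[
\Theta^\ka(w_1,\dots,w_m)
=\sum_\mu\theta^{2|\mu|}I_{\mu'}(\zeta;1/\theta;\hat h)P_\mu(y).
\]
Since $w_j=-\theta(\zeta_j+\hat h-j/\theta)$, the symmetry follows. It remains
to show that
\[
(-\theta^2)^{|\mu|}I_{\mu'}(\la';1/\theta;\hat h)=Q^*_\mu(\la). \tag{2.7}
\]
This is a form of a known duality, see \cite{R,SV}. We check it in our
normalization.

By symmetry and stability, the left side is a polynomial in the sums
$\sum_j[w_j^{2s}-(\ka+j-1)^{2s}]$. Its degree is at most $|\mu|$ if the $s$th
sum is given degree $s$. Put $u(i,j)=j-\frac12+h-\theta i$. Telescoping along
columns and along rows gives
\begin{align*}
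\sum_j[w_j^{2s}-(\ka+j-1)^{2s}]
&=\sum_{\square\in\la}[(u-\tfrac\theta2)^{2s}-(u+\tfrac\theta2)^{2s}],\\
\sum_i[(\la_i+h-\theta i)^{2s}-(h-\theta i)^{2s}]
&=\sum_{\square\in\la}[(u+\tfrac12)^{2s}-(u-\tfrac12)^{2s}].
\end{align*}
Both brackets on the right are odd polynomials in $u$ of degree exactly
$2s-1$. So the left side of (2.7) is symmetric of degree at most $|\mu|$ in
the squares $(\la_i+h-\theta i)^2$. It vanishes unless $\mu\subseteq\la$, and
is therefore proportional to $I_\mu(\la;\theta;h)$. By (2.4), at $\la=\mu$
both sides of (2.7) equal $H'(\mu)\prod(2h-1+\mu_i+j-\theta(\mu'_j+i))$.
\end{proof}

Let $\la^-$ be $\la$ without its first column, and let $\la^{(j)}$ consist of
the first $j$ columns of $\la$. For general $N,A,\ka$, define $\om_n,u_j,v_j$
by the formulas in (1.4) and (1.5), and put
\[
\chi(u)=\prod_{i=1}^k\frac u{u-\theta(i-1)},\qquad
\mathcal L_u=L\Bigl[\frac{(N-1+x)(A-1+x)}{NA},\ u-\om_n(x-1)\Bigr].
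\]

\begin{proposition}
Let $N,A>(k-1)\theta+1$, and write $F_\la=F_\la(N,A,\ka)$. Then
\begin{gather*}
F_\la=\chi(A)\,L[1+\tfrac xA,\,0]\,F_\la(N,A+1,\ka), \tag{2.8}\\
\begin{aligned}
F_\la={}&\chi(N)\chi(A)\,
L\bigl[(1+\tfrac xN)(1+\tfrac xA),\ \om_n(-\theta\la'_1)-\om_n(x)\bigr]\\
&\qquad F_{\la^-}(N+1,A+1,\ka+1),
\end{aligned} \tag{2.9}\\
\mathcal L_{u_j}F_{\la^{(j)}}=\mathcal L_{v_j}F_{\la^{(j-1)}}. \tag{2.10}
\end{gather*}
\end{proposition}

\begin{proof}
Let $[u]$ be the operator $P_\mu\mapsto[u]_\mu P_\mu$. Then
$F_\la=[N]^{-1}[A]^{-1}\Theta^\ka(w_1,\dots,w_m)$, with $w_j$ as in
Proposition 2.2. Since
$[u+1]_\nu/[u]_\nu=\chi(u)\prod_{i}(1+x_i(\nu)/u)$, we have
\[
[u]^{-1}L[f,g]=\chi(u)\,L[(1+x/u)f,\ g/u]\,[u+1]^{-1}. \tag{2.11}
\]
Applied to the identity operator $L[1,0]$, this gives (2.8). Applied twice to
the leftmost factor of $\Theta^\ka$, it gives (2.9).

Now put $w=\ka+j-1$. The polynomial $\Theta^{\ka-1}(w,w_1,\dots,w_j)$ is
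unchanged when $w$ and $w_j$ are exchanged. This means that
\begin{multline*}
L[1,w^2-(\ka-1+x)^2]\,\Theta^\ka(w_1,\dots,w_{j-1},w_j)\\
=L[1,w_j^2-(\ka-1+x)^2]\,\Theta^\ka(w_1,\dots,w_{j-1},w).
\end{multline*}
The two polynomials $\Theta^\ka$ correspond to $\la^{(j)}$ and $\la^{(j-1)}$.
Apply $[N-1]^{-1}[A-1]^{-1}$ and use (2.11) twice. The result is (2.10), up to
a common scalar factor.
\end{proof}

\subsection*{2C. Estimates for the operators}

Let $K$ be $\{0\}$ or $[0,1]$, and let $K_r$ be its closed $r$-neighborhood in
$\mathbb C$. For fixed $r>0$ and $0\le t\le1$ put
\[
\|F\|_t=\max\{|F(y)|:\ y_j\in K_{r(j+t)/(k+1)},\ j=1,\dots,k\}.
\]
The radii are unequal so that the distinguished boundary avoids the diagonals.

\begin{lemma}
Let $f=\sum_{s=0}^2f_s(x/n)^s$ and $g=\sum_{s=0}^2g_s(x/n)^s$. Then
\[
L[f,g]-\prod_{i=1}^k(f_0+g_0y_i)
\]
is a polynomial of degree $k$ in the numbers $f_s,g_s$, whose coefficients are
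operators $R$ satisfying
\[
\|RF\|_t\le\frac C{n(t'-t)}\|F\|_{t'}\qquad\text{for } t'-t\ge1/n. \tag{2.12}
\]
Here $F$ is any symmetric polynomial and $C=C(\theta,k,r)$.
\end{lemma}

\begin{proof}
Let $\mathfrak D_s$ be the space of differential operators of order at most
$s$ with coefficients in $\mathbb C[y,\prod_{i<j}(y_i-y_j)^{-1}]$. For a
polynomial $\pi$ of degree $s$, the operator
$H_\pi:P_\nu\mapsto\sum_i\pi(x_i(\nu))P_\nu$ is given by an element of
$\mathfrak D_s$. Indeed, it is a polynomial in the Sekiguchi operators, the
$l$th of which has order $l$ and eigenvalue $e_l(\nu_i+(k-i)\theta)$; see
\cite[VI.3, Example 3]{Ma}.

Fix $l$. For a polynomial $U$ symmetric in its first $l$ and in its last $k-l$
arguments, put
\[
T_UP_\nu=\sum_{|J|=l}\psi'_{\nu+J/\nu}\,U(x_J(\nu);x_{J^c}(\nu))\,P_{\nu+J}.
\]
We claim that $T_U$ is given by an element of $\mathfrak D_{\deg U}$. For
$U=1$ it is multiplication by $e_l$. Multiplying $U$ by $\sum_{i=1}^kx_i^s$
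replaces $T_U$ by $T_UH_{x^s}$. Multiplying $U$ by $\sum_{i\in J}x_i^s$
replaces $T_U$ by the commutator $[H_\pi,T_U]$, where $\pi(x+1)-\pi(x)=x^s$.
Each operation raises the order by at most $s$. These power sums generate all
$U$, so the claim follows.

Give $f_s$ and $g_s$ weight $s$. The terms of weight $0$ in $L[f,g]$ add up to
$\prod(f_0+g_0y_i)$. A monomial of weight $s\ge1$ has coefficient $n^{-s}T_U$,
where $\deg U=s$ and $U$ does not depend on $n$. Since $T_UF$ is a polynomial,
the maximum $\|T_UF\|_t$ is attained on the product of the boundaries. There
$|y_i-y_j|\ge r/(k+1)$, so the coefficients of $T_U$ are bounded. Cauchy's
inequalities give $\|T_UF\|_t\le C(t'-t)^{-s}\|F\|_{t'}$, which implies
(2.12).
\end{proof}

\section{Sufficient conditions of regularity}

In this section we use the notation (1.4), fix $k$ and $M\ge4$, and assume
\[
a,b>-1,\qquad b\le MA,\qquad \ell(\la)\le n,\qquad|\la|\le Mn. \tag{3.1}
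\]
Constants depend only on $\theta,k,M$ and the chosen radii, and $n$ is large
in terms of these. Note that $n\le CA$ and $\ka\le CA$.

\subsection*{3A. From an exponential bound to asymptotics}

For $j\le\la_1$ put $\e_j=\la'_j/n$. Then
\[
\frac1n\le\e_j\le1,\qquad\sum_j\e_j\le M,\qquad
0\le u_j\le C,\qquad|v_j-u_j|\le C\e_j. \tag{3.2}
\]
Choose $r_0=r_0(\theta,M)$ so that $|1+u_jy|\ge\frac12$ on $[0,1]_{r_0}$. On
that set the $j$th factor of (1.5) is $1+O(\e_j)$, and so $|\phi_\la|\le C$.

\begin{proposition}
For each $r\le r_0$ there are $\e,C>0$ with the following property. If
$|\Phi^{n,a,b}_\nu|\le e^{\e n}$ on $(K_r)^k$ for all $\nu\subseteq\la$, then
\textup{(1.6)} holds on $(K_{r/(k+1)})^k$.
\end{proposition}

\begin{proof}
Write $F_j=\Phi^{n,a,b}_{\la^{(j)}}$, so that $F_0=1$. Put
$\Pi_u=\prod_i(1+uy_i)$ and $\pi_j=\Pi_{v_j}/\Pi_{u_j}$, and let
\[
\mathcal N(t)=\max\Bigl\{\max_{0\le j\le\la_1}\|F_j\|_t,\
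\max_{1\le j\le\la_1}\e_j^{-1}\|F_j-F_{j-1}\|_t\Bigr\}.
\]

Apply Lemma 2.4 to $\mathcal L_u$. Here $f_0-1$ and $g_0-u$ are $O(1/n)$, the
other four coefficients are bounded, and none of these six quantities depends
on $u$. Hence $\mathcal L_u=\Pi_u+R_u$, where $R_u$ is a polynomial in $u$ of
degree at most $k$ whose coefficients satisfy (2.12). Relation (2.10) becomes
\[
F_j-\pi_jF_{j-1}=\Pi_{u_j}^{-1}
\bigl[(R_{v_j}-R_{u_j})F_{j-1}-R_{u_j}(F_j-F_{j-1})\bigr].
\]
By (3.2), for $t'-t\ge1/n$ we get
\[
\|F_j-\pi_jF_{j-1}\|_t\le C\e_j\frac{\mathcal N(t')}{n(t'-t)},
\qquad\|\pi_j-1\|_t\le C\e_j. \tag{3.3}
\]
Since $\sum\e_j\le M$, iteration in $j$ gives
\[
\|F_j-\pi_1\cdots\pi_j\|_t\le C\frac{\mathcal N(t')}{n(t'-t)}. \tag{3.4}
\]

Now (3.4) bounds $\|F_j\|_t$, and (3.3) then bounds $\|F_j-F_{j-1}\|_t$. So,
for some $C_0\ge1$,
\[
\mathcal N(t)\le C_0+C_0\frac{\mathcal N(t')}{n(t'-t)}.
\]
For $t'=t+2C_0/n$ this reads $\mathcal N(t)\le C_0+\frac12\mathcal N(t')$.
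Repeating this step from $t=\frac12$, we obtain
\[
\mathcal N(\tfrac12)\le2C_0+2^{-\lfloor n/(4C_0)\rfloor}\mathcal N(1).
\]
Take $\e=1/(8C_0)$. The hypothesis gives $\mathcal N(1)\le2ne^{\e n}$, so
$\mathcal N(\frac12)\le C$. Finally, use (3.4) with $j=\la_1$, $t=0$ and
$t'=\frac12$.
\end{proof}

\begin{corollary}
Under \textup{(3.1)}, the estimate \textup{(1.6)} holds in a polydisc about
the origin whose radius depends only on $\theta,k,M$.
\end{corollary}

\begin{proof}
In Lemma 2.1 we have $\sum X_i\le CNA$. Also
$[N]_\mu[A]_\mu\ge(NA/4)^{|\mu|}$ when $\ell(\mu)\le k$. By (2.1) and (2.6),
for a small fixed $r$ and $|y_j|\le r$,
\[
|\Phi^{n,a,b}_\la(y)|\le\prod_i\Bigl(1-\frac{4rX_i}{NA}\Bigr)^{-k\theta}
\le2^{k\theta}.
\]
The same bound holds for all $\nu\subseteq\la$. Apply Proposition 3.1 with
$K=\{0\}$.
\end{proof}

\begin{lemma}
Assume \textup{(1.1)}. For a VK sequence, $\phi_{\la(n)}\to\phi$ uniformly in
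a complex neighborhood of $[0,1]$.
\end{lemma}

\begin{proof}
Condition (3.1) holds for some $M$, so the functions are uniformly bounded on
$[0,1]_{r_0}$. By Vitali's theorem it suffices to consider small $y$. Put
$\Omega(s)=\log(1+\om(s)y)$. The polynomials $\om_n(ns)$ tend to $\om(s)$, so
\[
\log\phi_{\la(n)}(y)=\sum_{\square\in\la(n)}
\log\frac{1+\om_n(c(\square)-\theta)y}{1+\om_n(c(\square))y}
=-\frac\theta n\sum_{\square\in\la(n)}
\Omega'\Bigl(\frac{c(\square)}n\Bigr)+o(1).
\]
The $i$th row contributes $-\theta\Omega(\alpha_i)+o(1)$, and the $i$th column
contributes $\Omega(-\theta\beta_i)+o(1)$. Outside the first $m$ rows and
columns there are $n(\delta-\sum_{i\le m}(\alpha_i+\beta_i))+o(n)$ boxes, and
they satisfy $|c(\square)|\le Cn/m$. Letting $n\to\infty$ and then
$m\to\infty$, we see that they contribute $-\theta\gamma\Omega'(0)$. The total
is $\log\phi(y)$.
\end{proof}

\subsection*{3B. The exponential bound}

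For $\rho>0$ let $\mathcal E_\rho=\{y\in\mathbb C:|y|+|1-y|\le1+2\rho\}$. This
ellipse is the image of the annulus $R^{-1}\le|z|\le R$, where $z=R>1$
corresponds to $y=-\rho$. The triangle inequality gives
$[0,1]_\rho\subseteq\mathcal E_\rho$ and
$\sigma\mathcal E_\rho\subseteq\mathcal E_{\sigma\rho}$ for $0<\sigma\le1$.

We need the Cherednik operators
\[
\xi_j=y_j\partial_j+\theta\sum_{i\ne j}\frac{y_j}{y_j-y_i}(1-s_{ij})
+\theta\sum_{i>j}s_{ij},\qquad j=1,\dots,k,
\]
where $s_{ij}$ exchanges $y_i$ and $y_j$. They commute and preserve the
homogeneous components of $\mathbb C[y]$. The polynomial $P_\mu$ is a sum of
joint eigenvectors whose eigenvalues are permutations of
$(\mu_j+(k-j)\theta)_{j=1}^k$; see \cite{Op,BF}. For $s\in(0,1]^k$ put
$s^\xi=s_1^{\xi_1}\cdots s_k^{\xi_k}$.

\begin{lemma}
For each $\rho>0$ there are $\rho',C>0$ such that, for every polynomial $F$
and every $s\in(0,1]^k$,
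\[
\max_{\mathcal E_{\rho'}^k}|s^\xi F|
\le C(s_1\cdots s_k)^{-C}\max_{\mathcal E_{\sigma\rho}^k}|F|,
\qquad\sigma=\max_js_j.
\]
\end{lemma}

\begin{proof}
Since $\sum\xi_j=\sum y_j\partial_j+\theta\binom k2$, we have
$s^\xi F=\sigma^{\theta\binom k2}(s/\sigma)^\xi[F(\sigma y)]$. So it suffices
to prove the bound with $\mathcal E_\rho$ in place of
$\mathcal E_{\sigma\rho}$.

Work in $L^2([0,1]^k,w\,dy)$, where $w=\prod_{i<j}|y_i-y_j|^{2\theta}$. Let
$F$ be real. Integrate by parts and drop the nonnegative boundary term at
$y_j=1$. This gives
\[
\langle y_j\partial_jF,F\rangle\ge-\tfrac12\langle F,F\rangle
-\theta\sum_{i\ne j}\int\frac{y_j}{y_j-y_i}F^2w\,dy.
\]
The integrals converge absolutely because $\theta>0$. In
$\langle\xi_jF,F\rangle$ they cancel against the same integrals from the
second term of $\xi_j$. Symmetrization in $y_i,y_j$ gives
\[
\int\frac{y_j}{y_j-y_i}F\,(s_{ij}F)\,w\,dy=\tfrac12\langle F,s_{ij}F\rangle.
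\]
Hence $\langle\xi_jF,F\rangle\ge-C\langle F,F\rangle$. It follows that
$s^\xi$ has norm at most $(s_1\cdots s_k)^{-C}$ on polynomials.

Let $U$ be a polynomial of total degree at most $m$. By Markov's inequality,
$|U|$ is at least half of its maximum over $[0,1]^k$ on a subcube of side
$C^{-1}(m+1)^{-2}$. This subcube has $w$-measure at least $C^{-1}(m+1)^{-C}$.
Applying Bernstein's growth inequality in each variable, we get
\[
\max_{\mathcal E_{\rho'}^k}|U|\le(R')^{km}\max_{[0,1]^k}|U|
\le C(m+1)^C(R')^{km}\|U\|_{L^2}, \tag{3.5}
\]
where $R'$ is the radius corresponding to $\rho'$.

Expand $F$ in the Chebyshev products
$U_{\mathbf m}=\prod_j\frac12(z_j^{m_j}+z_j^{-m_j})$. They are bounded by $1$
on the cube. The coefficient of $U_{\mathbf m}$ has modulus at most
$2^kR^{-|\mathbf m|}\max_{\mathcal E_\rho^k}|F|$. Apply (3.5) to
$s^\xi U_{\mathbf m}$, which has degree at most $|\mathbf m|$, and sum over
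$\mathbf m$. The series converges if we choose $(R')^k<R$.
\end{proof}

The next lemma is of a well-known type; see Bustoz--Ismail \cite{BI} and Alzer
\cite{A}. We write $(u)_x=\Gamma(u+x)/\Gamma(u)$.

\begin{lemma}
Let $0<p\le\min(q,u,v)$ and $p+q\le u+v$. Then there is a random variable
$S\in(0,1]$ such that
\[
\mathbb E\,S^x=G(x):=\frac{(p)_x(q)_x}{(u)_x(v)_x},\qquad x>-p.
\]
\end{lemma}

\begin{proof}
We have
\[
-(\log G)'(x)=\int_0^\infty e^{-xt}\,
\frac{e^{-pt}+e^{-qt}-e^{-ut}-e^{-vt}}{1-e^{-t}}\,dt.
\]
The numerator is at least $e^{-pt}(1-e^{-(u-p)t})(1-e^{-(v-p)t})\ge0$. Hence
$-(\log G)'$ is completely monotone on $(-p,\infty)$, and so is $G$. Since
$G(0)=1$, Bernstein's theorem gives the result.
\end{proof}

\begin{proposition}
There are $r_1,C_1>0$ with the following property. If
$0\le\eta\le\min(1,\theta)$ and $b\le a+(2\theta+\eta)n$, then
\[
|\Phi^{n,a,b}_\la|\le e^{C_1(\eta n+\sqrt n)}
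\qquad\text{on }([0,1]_{r_1})^k.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial in few variables.} Let $d=\lceil\sqrt{Mn}\,\rceil$,
and let $\nu$ be $\la$ without its first $d$ columns. Then $\ell(\nu)\le d$.
Let $m$ be the least nonnegative integer with $2m\ge b-a-2\theta(n-d)$, so
that $m\le\eta n/2+\theta d+1$. Put
\[
N'=N+d,\quad A'=A+d+m,\quad\ka'=\ka+d,\quad p=d\theta,\quad q=N'+A'-p-1.
\]
By (2.6), the polynomial $\Psi=F_\nu(p,q,\ka')$ equals $\Phi^{d,a',b'}_\nu$,
where
\[
a'=a+2\theta(n-d)+2d+m-1,\qquad b'=b-m+1.
\]
The choice of $m$ gives $a'\ge b'$. Also $b'>0$, because for large $n$ either
$m=0$ or $2m\le b$.

Thus Proposition 1.1 applies. Together with the invariance under
$z_i\mapsto z_i^{-1}$, it bounds $|\Psi|$ on $\mathcal E_\rho^k$ by the value
of $\Phi^{d,a',b'}_\nu$ at the point with all $d$ coordinates equal to
$-\rho$. To estimate that value, use Lemma 2.1 with $d$ in place of both $n$
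and $k$, and $h+d$ in place of $h$. Here
\[
\sum_{i=1}^dX_i\le(Mn+\theta d^2)(Mn+2h+2d)\le C_2nA,
\]
and $[q]_\mu\ge(a'+1)^{|\mu|}\ge A^{|\mu|}$ for $\ell(\mu)\le d$. By (2.2),
for every $\rho>0$,
\[
\max_{\mathcal E_\rho^k}|\Psi|
\le\sum_\mu\frac{Q_\mu(X)}{H'(\mu)}\Bigl(\frac\rho A\Bigr)^{|\mu|}
\le e^{C_2n\rho}. \tag{3.6}
\]

\emph{Step 2: changing $(p,q)$ into $(N',A')$.} Let $p_0,q_0,N_0,A_0$ be the
numbers $p,q,N',A'$ decreased by $(k-1)\theta$. They satisfy the hypotheses of
Lemma 3.5. Let $G$ and $S$ be as in that lemma, and let $S_1,\dots,S_k$ be
independent copies of $S$. Then
\[
\frac{[p]_\mu[q]_\mu}{[N']_\mu[A']_\mu}
=\frac1Z\prod_{j=1}^kG(\mu_j+(k-j)\theta),\qquad
Z=\prod_{j=1}^kG((k-j)\theta).
\]
By (2.5) this means that
\[
F_\nu(N',A',\ka')=Z^{-1}\,
\mathbb E\bigl[S_1^{\xi_1}\cdots S_k^{\xi_k}\Psi\bigr]. \tag{3.7}
\]

We have $p_0\asymp\sqrt n$, $N_0\asymp n$ and $A_0\le q_0\le3A_0$. So
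$G(x)\asymp n^{-x/2}$ for each fixed real $x$, and in particular
$Z^{-1}\le n^C$. For integers $j\ge0$ we have $G(j)\le(p_0)_j(3/N_0)^j$,
whence
\[
\mathbb E\,e^{N_0S/6}\le\sum_j\frac{(p_0)_j}{j!}\,2^{-j}=2^{p_0}.
\]
Fix $\rho=\theta/(24C_2)$, so that $C_2n\rho\le N_0/12$. Combine (3.6), (3.7)
and Lemma 3.4, using $\max S_j\le\sum S_j$ and then the Cauchy--Schwarz
inequality. On $\mathcal E_{\rho'}^k$ we get
\begin{align*}
|F_\nu(N',A',\ka')|
&\le\frac CZ\bigl(\mathbb E[S^{-C}e^{N_0S/12}]\bigr)^k\\
&\le\frac CZ\bigl(G(-2C)\,2^{p_0}\bigr)^{k/2}\le e^{C_3\sqrt n}.
\end{align*}

\emph{Step 3: restoring the columns.} We pass from $F_\nu(N',A',\ka')$ to
$F_\la(N,A,\ka)$ by using (2.8) $m$ times and (2.9) $d$ times. The scalar
factors are bounded, and so are the coefficients $f_s,g_s$ of all the
operators involved. Use the norms $\|\cdot\|_t$ with $K=[0,1]$ and $r=\rho'$.
By Lemma 2.4, each step has norm at most $C$ from $\|\cdot\|_{t+1/n}$ to
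$\|\cdot\|_t$. Since $d+m\le n$, we obtain
\[
\|\Phi^{n,a,b}_\la\|_0\le C^{d+m}e^{C_3\sqrt n}.
\]
This is the required bound, with $r_1=\rho'/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
We may assume $M\ge4$. For $\eta\le\theta$ and $n\ge4$, the hypothesis on $b$
implies $b\le4A$, so (3.1) holds. Let $\e$ be given by Proposition 3.1 for
$K=[0,1]$ and the radius $\min(r_0,r_1)$. Choose
$\eta=\min(1,\theta,\e/(2C_1))$. For large $n$, Proposition 3.6 applied to all
$\nu\subseteq\la$ gives the hypothesis of Proposition 3.1.
\end{proof}

\begin{remark}
The order $1/n$ is optimal. Fix $a,b$, and take $k=2$ and $\la=(1^m)$ with
$m=\lfloor n/2\rfloor$. By Proposition 2.2,
\begin{gather*}
\Phi(y_1,y_2)=1+g(0)(y_1+y_2)+g(0)g(-\theta)y_1y_2,\\
g(x)=-\frac{(m\theta+x)(2\ka-m\theta+x)}{(N+x)(A+x)}.
\end{gather*}
Here $g(0)\to-\frac34$ and $g'(0)/g(0)\sim2/(3N)$. Therefore
\[
\Phi(0,0)\Phi(1,1)-\Phi(1,0)\Phi(0,1)=g(0)(g(-\theta)-g(0))\sim-\frac3{8n}.
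\]
The left side vanishes for any product $f_1(y_1)f_2(y_2)$. So no such product
approximates $\Phi$ on $[0,1]^2$ to within $o(1/n)$.
\end{remark}

\section{Necessary conditions of regularity}

In this section $k=1$ and $n$ is large. Write
$\varphi(y)=\Phi^{n,a,b}_\la(y)$ and $\tau=-\varphi'(0)$. By (2.6) and the
inequality $\sum i\la_i\le\frac{n+1}2|\la|$,
\[
\tau=\frac\theta{NA}\sum_i\la_i(\la_i+2h-2\theta i)
\ge\frac{A+b}A\cdot\frac{|\la|}n. \tag{4.1}
\]

The following inequality takes the place of positive definiteness. Its proof
adapts Sonine's classical monotonicity argument. Similar arguments bound the
eigenfunctions of Dunkl and Cherednik operators in \cite{J,Op}.

\begin{proposition}
Let $a,b>-1$ and $\la\ne\emptyset$, and put $W(u)=A-\frac12-(A+b)u$. If $y<1$
and $W\ge0$ on $[0,y]$, then
\[
\varphi(y)^2+\frac2{A\tau}\int_0^yW(u)\varphi'(u)^2\,du\le1.
\]
\end{proposition}

\begin{proof}
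Let $\Phi$ be the normalized Jacobi polynomial in all $n$ variables, written
in the angles $t_j$, where $y_j=\sin^2(t_j/2)$. Scale the orthogonality
measure so that $\|\Phi\|=1$. Heckman's operators are
\begin{multline*}
D_j=\frac\partial{\partial t_j}+\frac\theta2\sum_{i\ne j}
\Bigl[\cot\frac{t_j-t_i}2\,(1-s_{ij})
+\cot\frac{t_j+t_i}2\,(1-\bar s_{ij})\Bigr]\\
+\frac12\Bigl[(a+\tfrac12)\cot\frac{t_j}2
-(b+\tfrac12)\tan\frac{t_j}2\Bigr](1-\bar s_j).
\end{multline*}
Here $s_{ij}$, $\bar s_{ij}$ and $\bar s_j$ are the reflections in $t_i=t_j$,
$t_i=-t_j$ and $t_j=0$. We use the following facts from \cite{H}.
\begin{itemize}
\item The $D_j$ act on trigonometric polynomials without raising the degree,
and are equivariant under signed permutations.
\item They are skew-symmetric.
\item For every $m$, $\sum_jD_j^{2m}\Phi$ is a multiple of $\Phi$.
\end{itemize}
The last two facts are identities analytic in $(a,b)$. They therefore extend
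from nonnegative root multiplicities to all $a,b>-1$.

Let $V$ be the real span of the functions $D_1^m\Phi$, $m\ge0$. It is
finite-dimensional, and its elements are invariant under signed permutations
of $t_2,\dots,t_n$. It is the orthogonal sum of $V_+$ and $V_-$, spanned by
the even and the odd powers. These consist of functions even and odd in $t_1$.
Choose an orthonormal basis $\Phi,f_1,f_2,\dots$ of $V_+$ and an orthonormal
basis $g_1,g_2,\dots$ of $V_-$.

The function $f_i+\sum_{j>1}s_{1j}f_i$ is a multiple of $\Phi$ and is
orthogonal to $\Phi$. Hence it is zero, and in particular $f_i(0)=0$. Now
restrict to the line $(t,0,\dots,0)$, on which $s_{1j}g_i$ and
$\bar s_{1j}g_i$ vanish. With a dot for $d/dt$, we get
\[
D_1\Phi=\dot\Phi,\qquad D_1f_i=\dot f_i+N\cot\tfrac t2\,f_i,\qquad
D_1g_i=\dot g_i+P(t)g_i,
\]
where
\[
P(t)=(A-\tfrac12)\cot\tfrac t2-(b+\tfrac12)\tan\tfrac t2
=\frac{W(y)}{\sqrt{y(1-y)}}.
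\]

The matrix of $D_1$ in our basis is skew-symmetric. Therefore
$\Phi D_1\Phi+\sum f_iD_1f_i+\sum g_iD_1g_i=0$ at every point. So the function
$E=\Phi^2+\sum f_i^2+\sum g_i^2$ satisfies $E(0)=1$ and, for $0<t<\pi$,
\[
\dot E\le-2P(t)\sum g_i^2. \tag{4.2}
\]
Since $D_1\Phi\in V_-$, the Cauchy--Schwarz inequality gives
$\dot\Phi^2\le\|D_1\Phi\|^2\sum g_i^2$.

It remains to find this norm. By skew-symmetry,
$\sum_jD_j^2\Phi=-n\|D_1\Phi\|^2\Phi$. Evaluate at the origin, using
$\Phi=1-\tau t^2/4+O(t^4)$ on our line. This gives
\[
\|D_1\Phi\|^2=-\lim_{t\to0}(\ddot\Phi+P\dot\Phi)=A\tau.
\]
Finally, integrate (4.2) and note that
$P\dot\Phi^2\,dt=W(y)\varphi'(y)^2\,dy$.
\end{proof}

\begin{theorem}
Assume \textup{(1.1)}. If $\{\la(n)\}$ is minimally regular or infinitesimally
regular, then it is a VK sequence.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that $\tau=\tau_n$ is bounded. For an infinitesimally
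regular sequence this is clear. Suppose that the sequence is minimally regular
and that $\tau\to\infty$ along a subsequence.

Use the second form of Lemma 2.1, together with the bound
$Q_{(m)}(X)\le(\theta)_m(\sum X_i)^m/m!$ from (2.2). They show that the series
of $\varphi$ is majorized by that of $(1-\tau y/\theta)^{-\theta}$. Hence, for
$0\le u<\theta/\tau$,
\[
|\varphi'(u)+\tau|\le\tau\bigl((1-\tau u/\theta)^{-\theta-1}-1\bigr).
\]
So $|\varphi'|\ge\tau/2$ on $[0,c_0/\tau]$, for some $c_0=c_0(\theta)>0$.

By (1.1) there is $y_0\in(0,1)$ such that $W\ge A/2$ on $[0,y_0]$ for all
large $n$. Proposition 4.1 now gives
\[
\varphi(y)^2\le1-c_0/4\qquad\text{for } c_0/\tau\le y\le y_0.
\]
The pointwise limit satisfies this bound on $(0,y_0]$ and equals $1$ at $0$.
This contradicts its continuity.

\emph{Step 2.} We conclude by compactness, as in \cite[Section 4]{OO2}. By
Step 1 and (4.1), $|\la(n)|=O(n)$. So every subsequence contains a VK
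subsequence. Along it, $\varphi$ tends to the corresponding function (1.3)
uniformly in a disc about $0$, by Corollary 3.2 and Lemma 3.3. Either
regularity hypothesis forces all these analytic functions to coincide.

The function $\phi$ determines its parameters. The negative poles of
$\phi'/\phi$ and their residues give the nonzero numbers $\om(\alpha_i)$ with
multiplicities. The positive poles give the nonzero $\om(-\theta\beta_i)$.
Since $\beta_i\le1$ and $\om$ is injective on $[-\theta,\infty)$, we recover
all $\alpha_i$ and $\beta_i$, and then $\gamma$. Thus all VK subsequences have
the same parameters, and the whole sequence is VK.
\end{proof}

\section{The case $\bar b>\bar a+2\theta$}

\begin{proposition}
Assume \textup{(1.1)} with $\bar b>\bar a+2\theta$. Then there are integers
$l(n)=O(n)$ such that $|\Phi^{n,a_n,b_n}_{(l(n))}(1)|\ge e^n$ for all large
$n$.
\end{proposition}

\begin{proof}
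Put $B=A+b+1-\theta$ and $f_l=\Phi^{n,a,b}_{(l)}(1)$. By (2.3) and (2.6),
\[
f_l={}_3F_2(-l,\,l+N+B-1,\,\theta;\ N,\,A;\ 1).
\]
Pfaff's transformation gives
\[
{}_2F_1(-l,l+N+B-1;N;s)=\sum_j(-1)^j\binom lj
\frac{(B)_l}{(N)_j(B)_{l-j}}\,s^j(1-s)^{l-j}.
\]
Averaging over the beta distribution with parameters $(\theta,A-\theta)$, we
get
\[
\frac{(A)_l}{(B)_l}f_l=\sum_j(-1)^j\binom lj
\frac{(\theta)_j(A-\theta)_{l-j}}{(N)_j(B)_{l-j}}. \tag{5.1}
\]
This is equivalent to the classical generating function of the Hahn
polynomials,
\[
\sum_{l\ge0}\frac{(A)_l}{(B)_l}f_l\frac{(-t)^l}{l!}
={}_1F_1(\theta;N;t)\,{}_1F_1(A-\theta;B;-t). \tag{5.2}
\]

Take $t=\Lambda n$ with $\Lambda\ge2$. Below, $C$ does not depend on $\Lambda$
or $n$. We use Euler's integral
\[
{}_1F_1(u;v;t)=\frac{\Gamma(v)}{\Gamma(u)\Gamma(v-u)}
\int_0^1e^{ts}s^{u-1}(1-s)^{v-u-1}\,ds.
\]
In the three cases needed, the prefactor lies between $C^{-1}$ and $e^{Cn}$.
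Restricting the integral to $[1-\Lambda^{-1},1]$ and to $[0,\Lambda^{-1}]$,
respectively, gives
\[
{}_1F_1(\theta;N;t)\ge e^{t-Cn}\Lambda^{-N},\qquad
{}_1F_1(A-\theta;B;-t)\ge e^{-Cn}\Lambda^{-A}.
\]
Dropping $s^{A-1}$ and extending the integral to $s<0$ gives
\[
{}_1F_1(A;B;t)\le e^{t+Cn}\,\Gamma(B-A)\,t^{A-B}.
\]
Here $\Gamma(B-A)\,n^{A-B}\le e^{Cn}$, because $B-A\asymp n$. So the right
side of (5.2) is at least
\[
e^{-Cn}\Lambda^{B-2A-N}\,{}_1F_1(A;B;t).
\]
Now $(B-2A-N)/n\to\bar b-\bar a-2\theta>0$. We can therefore fix $\Lambda$ so
that this quantity exceeds $2e^n\,{}_1F_1(A;B;t)$ for all large $n$.

The right side of (5.1) has modulus at most $2^l$. So the terms of (5.2) with
$l>6et$ contribute at most $\sum_{l\ge1}3^{-l}<1$. The other terms contribute
at most ${}_1F_1(A;B;t)\max_{l\le6et}|f_l|$. Since ${}_1F_1(A;B;t)\ge1$, this
maximum is at least $e^n$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
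A VK sequence is infinitesimally regular by Corollary 3.2 and Lemma 3.3.
Together with Theorem 4.2 this proves (i).

Suppose $\bar b\le\bar a+2\theta$. For any $\eta>0$ we have
$b_n\le a_n+(2\theta+\eta)n$ for all large $n$. So (ii) follows from Theorem
1.5 and Lemma 3.3.

For (iii), take $l(n)$ from Proposition 5.1 and choose a subsequence on which
$l(n)/n$ tends to a limit $\alpha$. Put $\la(n)=(l(n))$ on this subsequence
and $\la(n)=(\lfloor\alpha n\rfloor)$ elsewhere. This is a VK sequence with
unbounded values at $y=1$.

The last assertion follows because regularity implies minimal regularity.
\end{proof}

\end{document}
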